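\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
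\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\TT}{\mathbf{T}}

\begin{document}

\title[Tail positive paths and diagonal coinvariants]
{Tail positive paths and generalized diagonal coinvariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades and Wilson expressed the graded Frobenius image of a quotient $R_{n,k,r}$
of $\QQ[x_1,\dots,x_n]$ as a sum over tail positive words. We extend their theorem
to two sets of variables, for all $n$, $k$, and $r$. We give generators and
relations for a bigraded ring $DR_{n,k,r}$ which specializes to $R_{n,k,r}$, and we
prove that its Frobenius image enumerates {\em tail positive paths} by dinv and area.
For $r=1$ this image is $\Delta_{h_k}\nabla e_n$, and the harmonic space is generated
by one determinant under differentiation and polarization. Rhoades and Wilson
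conjectured that a different quotient, defined by power sums, has Frobenius image
$\Delta_{h_k}\nabla e_n$. We show that this fails for all $n\geq 3$ and $k\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The symmetric group $S_n$ acts on
$\QQ[\xx_n,\yy_n]:=\QQ[x_1,\dots,x_n,y_1,\dots,y_n]$ by permuting the pairs
$(x_i,y_i)$. By a theorem of Weyl, the invariants are generated by the
{\em polarized power sums} $p_{a,b}:=\sum_i x_i^ay_i^b$. The
{\em diagonal coinvariant algebra} is
\begin{equation}
DR_n:=\QQ[\xx_n,\yy_n]/DI_n,\qquad DI_n:=\langle p_{a,b}\,:\,a+b>0\rangle.
\end{equation}
Its part of $y$-degree zero is the classical coinvariant algebra
$R_n=\QQ[\xx_n]/I_n$. Haiman \cite{Haiman} proved that $DR_n$ has bigraded
Frobenius image $\nabla e_n$. The Shuffle Theorem, conjectured in \cite{HHLRU} and
proved by Carlsson and Mellit \cite{CM}, writes this symmetric function as a sum
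over labeled Dyck paths.

Fix integers $n\geq 1$, $k\geq 0$, and $0\leq r\leq n$. Rhoades and Wilson
\cite{RW} enlarged $R_n$ to the ring
\begin{equation}
R_{n,k,r}:=\QQ[\xx_n]/\langle h_{k+1},\dots,h_{k+n},\,e_n,\dots,e_{n-r+1}\rangle,
\end{equation}
where $h_d$ and $e_d$ are the homogeneous and elementary symmetric polynomials.
Their main result \cite[Thm.~4.2]{RW} is the formula
\begin{equation}
\label{rw-formula}
\grFrob(R_{n,k,r};q)=\sum_w q^{\inv(w)}\zz^w .
\end{equation}
Here $w$ runs over the {\em $r$-tail positive} words: these have $k$ zeros and $n$
positive letters, and end in $r$ positive letters. In \cite[Sec.~5.2]{RW} they asked
for a version of $R_{n,k,r}$ in two sets of variables. For $r=1$ they proposed
\begin{equation}
DR'_{n,k}:=\QQ[\xx_n,\yy_n]/\langle \MMM_n,\ p_{a,b}\,:\,a+b>k\rangle,
\end{equation}
where $\MMM_n$ consists of the $2^n$ terms of $\prod_{i}(x_i+y_i)$. They conjectured
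\cite[Conj.~5.2]{RW} that this ring has Frobenius image $\Delta_{h_k}\nabla e_n$.

Our ring keeps the homogeneous symmetric functions. Let
$\nn:=\langle x,y\rangle\subset\QQ[x,y]$. For a symmetric function $g$ and
$f\in\nn$, write $g\{f\}:=g(f(x_1,y_1),\dots,f(x_n,y_n))$.

\begin{defn}
\label{main-definition}
Let $DI_{n,k,r}\subseteq\QQ[\xx_n,\yy_n]$ be the ideal generated by the polynomials
$h_{k+1}\{f\}$ for $f\in\nn$, together with
\begin{equation}
\label{e-generators}
\prod_{i\in U}y_i\cdot e_d(x_j\,:\,j\in[n]-U)
\qquad (U\subseteq[n],\ d\geq 0,\ |U|+d>n-r).
\end{equation}
Set $DR_{n,k,r}:=\QQ[\xx_n,\yy_n]/DI_{n,k,r}$.
\end{defn}

The polynomials \eqref{e-generators} arise from $e_n,\dots,e_{n-r+1}$ by
substituting $x_i+c_iy_i$ for $x_i$ and extracting coefficients in the $c_i$. For
$r=1$ they form the set $\MMM_n$. The ideal $DI_{n,k,r}$ is preserved by $S_n$ and by
rescaling either set of variables, so $DR_{n,k,r}$ is a bigraded $S_n$-module. Its
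part of $y$-degree zero is the ring $R_{n,k,r}$ (Lemma~\ref{invariant-model}).

Let $\PPP_{n,k,r}$ be the set of labeled Dyck paths with $k$ zero labels and $n$
positive labels whose lowest $r$ rows lie on the main diagonal and have positive
labels. Our main result (Theorem~\ref{main-theorem}) states that, for all $n$, $k$,
and $r$,
\begin{equation}
\label{main-formula}
\grFrob(DR_{n,k,r};q,t)=\sum_{P\in\PPP_{n,k,r}}q^{\dinv(P)}t^{\area(P)}\zz^P.
\end{equation}
Equation~\eqref{rw-formula} is the coefficient of $t^0$ in \eqref{main-formula}.
At $r=1$ we obtain
\begin{equation}
\grFrob(DR_{n,k,1};q,t)=\Delta_{h_k}\nabla e_n,
\end{equation}
so that the Rhoades--Wilson conjecture is true once its power sums are replaced by
the $h_{k+1}\{f\}$. Some change is necessary: the conjecture as stated is false
whenever $n\geq3$ and $k\geq2$ (Theorem~\ref{counterexample}). We also extend
Haiman's Operator Theorem from $DR_n$ to $DR_{n,k,1}$
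(Theorem~\ref{operator-theorem}).

The following earlier work is closest to ours.
\begin{itemize}
\item Haglund, Remmel, and Wilson \cite{HRW} conjectured that the sum in
\eqref{main-formula} equals $\Delta_{h_k}\nabla e_n$ when $r=1$. This identity of
symmetric functions was proved by D'Adderio, Iraci, and Vanden Wyngaerd \cite{DIV},
and extended in \cite{BHMPS}. A module with this character already comes from
Haiman's polygraph rings \cite{Haiman}, but for $k>0$ and $n>1$ it is not cyclic over
$\QQ[\xx_n,\yy_n]$.
\item Feigin and Loktev \cite{FL} deformed $DR_n$ to a module over a noncommutative
algebra, with a basis of parking functions. The map $\Phi$ of
Section~\ref{Frobenius} is their construction.
\item Carlsson and Oblomkov \cite{CO} filtered $DR_n$ by $y$-exponents. Using affine
Springer fibers, they related the layers to Hessenberg varieties and found bases for
$DR_n$ and its Young subgroup anti-invariants. Lemma~\ref{straightening} is a version
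of their theorem for invariants, with a different proof.
\end{itemize}
The case $r=0$ of \eqref{main-formula} follows quickly from \cite{Haiman,CM}. The
new problem is to control the quotient by \eqref{e-generators}. We bound it from
above one layer at a time, and from below by restricting the deformation to a subset
of parking functions.

{\bf Section~\ref{Background}} fixes notation and states the results that we quote.
{\bf Section~\ref{Hilbert}} bounds the Hilbert series of the layers.
{\bf Section~\ref{Frobenius}} proves \eqref{main-formula}, and
{\bf Section~\ref{Delta}} develops the case $r=1$.
{\bf Section~\ref{Open}} describes two questions that we have not settled.

\section{Background}
\label{Background}

Throughout, $N:=n+k$ and $[m]_q:=1+q+\cdots+q^{m-1}$. Inequalities between
generating functions are coefficientwise.

\subsection{Paths and parking functions}
A {\em labeled Dyck path} of size $N$ is a sequence
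$P=((\alpha_1,\ell_1),\dots,(\alpha_N,\ell_N))$ of pairs of nonnegative integers,
called {\em rows}, such that $\alpha_1=0$ and, for each $j<N$,
\begin{equation*}
\alpha_{j+1}\leq\alpha_j\qquad\text{or}\qquad
\alpha_{j+1}=\alpha_j+1\text{ and }\ell_{j+1}>\ell_j.
\end{equation*}
Row $j$ has {\em label} $\ell_j$ and lies in {\em column} $j-1-\alpha_j$. We put
$\area(P):=\sum_j\alpha_j$ and $\zz^P:=\prod_{\ell_j>0}z_{\ell_j}$. The statistic
$\dinv(P)$ counts the pairs $i<j$ with
\begin{equation*}
\alpha_i=\alpha_j\text{ and }\ell_i<\ell_j\qquad\text{or}\qquad
\alpha_i=\alpha_j+1\text{ and }\ell_i>\ell_j.
\end{equation*}
We call $P$ {\em $r$-tail positive} if $\alpha_j=0$ and $\ell_j>0$ for all
$j\leq r$. Thus $\PPP_{n,k,r}$ is the set of $r$-tail positive paths of size $N$
with exactly $k$ zero labels. Reading $w=\ell_N\cdots\ell_1$ identifies its members
of area zero with the $r$-tail positive words, and turns $\dinv$ into the inversion
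number $\inv$.

Let $W$ be the set of rearrangements of $(0,1,\dots,N-1)$. A {\em parking function}
is a vector $\bc\in\ZZ_{\geq0}^N$ with $\bc\leq w$ componentwise for some $w\in W$.
The indices $1,\dots,N$ are called {\em cars}.

\subsection{Symmetric functions}
The Frobenius image $\grFrob(V;q,t)$ of a bigraded $S_n$-module $V$ is a symmetric
function in $z_1,z_2,\dots$, with $q$ recording $x$-degree and $t$ recording
$y$-degree. Its coefficient of $z_1^{\mu_1}z_2^{\mu_2}\cdots$ is the Hilbert series
of the invariants of $S_{\mu_1}\times S_{\mu_2}\times\cdots$ in $V$. The operator
$\Delta_g$ scales the modified Macdonald polynomial $\widetilde H_\mu$ by the value
of $g$ on the monomials $q^{j-1}t^{i-1}$, $(i,j)\in\mu$. In degree $n$ we have
$\nabla=\Delta_{e_n}$. We will use two theorems:
\begin{align}
\label{shuffle}
\grFrob(DR_N;q,t)&=\sum_{P\in\PPP_{N,0,0}}q^{\dinv(P)}t^{\area(P)}\zz^P
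&&\text{\cite{Haiman,CM}},\\
\label{generalized-shuffle}
\Delta_{h_k}\nabla e_n&=\sum_{P\in\PPP_{n,k,1}}q^{\dinv(P)}t^{\area(P)}\zz^P
&&\text{\cite{DIV,BHMPS}}.
\end{align}
Only the first is needed for \eqref{main-formula}.

\subsection{Top degree components}
For a nonzero polynomial $F$, let $\tau(F)$ be its component of highest total degree
in the $x$-variables. For a vector space $K$ of polynomials, let $\tau(K)$ be the
span of the $\tau(F)$ with $F\in K-\{0\}$. The quotient by $\tau(K)$ is the
associated graded space of the quotient by $K$, filtered by $x$-degree. If $K$ is
stable under a group $G\subseteq S_N$, then this construction commutes with taking
$G$-invariants, by averaging.

In particular, let $Z\subset\QQ^N$ be a finite $G$-stable set with vanishing ideal
$\II(Z)\subseteq\QQ[\xx_N]$. As in \cite{GP,RW}, the ideal $\TT(Z):=\tau(\II(Z))$
has codimension $|Z|$. Homogeneous invariants which descend to a basis of
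$(\QQ[\xx_N]/\TT(Z))^G$ restrict to a basis of the $G$-invariant functions on $Z$.

\section{Hilbert series}
\label{Hilbert}

This section involves one set of variables. A {\em Hessenberg function} is a weakly
increasing map $\beta:\{0,\dots,N\}\to\{0,\dots,N\}$ with $\beta(j)\geq j$. For
$1\leq r\leq N$, let $\Pi_{\beta,r}$ be the set of permutations $\pi_1\cdots\pi_N$
of $[N]$ such that
\begin{equation*}
\pi_1,\dots,\pi_r\leq\beta(0)\qquad\text{and}\qquad
\pi_{j+1}\leq\beta(\pi_j)\quad(1\leq j<N).
\end{equation*}
Let $\inv_\beta(\pi)$ count the pairs $i<j$ with $\pi_j<\pi_i\leq\beta(\pi_j)$, and
put $\Gamma_{\beta,r}(q):=\sum_{\pi\in\Pi_{\beta,r}}q^{\inv_\beta(\pi)}$.

We attach an ideal to the same data. For $0\leq j\leq N$ and a polynomial $g(u)$
with coefficients in $\QQ[\xx_N]$, set
\begin{equation}
\phi_j(u):=\prod_{l=j+1}^{\beta(j)}(u-x_l),\qquad
F_j(g):=\sum_{l=1}^jg(x_l)\phi_j(x_l)-N\,g(0)\phi_j(0).
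\end{equation}
Note that $F_j(g)$ is $\QQ[\xx_N]$-linear in $g$.

\begin{defn}
The ideal $L_{\beta,r}\subseteq\QQ[\xx_N]$ is generated by the $F_j(u^d)$ with
$1\leq j\leq N$ and $d\geq0$, and by the $e_d(x_1,\dots,x_{\beta(0)})$ with $d\geq0$
and $d>\beta(0)-r$.
\end{defn}

We begin with $r=1$. Let $Z_\beta\subseteq W$ be the set of position vectors of
$\Pi_{\beta,1}$, so that $\pi$ corresponds to the point $w$ with $w_{\pi_j}=j-1$.
The polynomials $f_{i,j}$ in the next proof are weighted forms of those used by Abe,
Harada, Horiguchi, and Masuda \cite{AHHM}.

\begin{lemma}
\label{first-layer}
We have $L_{\beta,1}=\TT(Z_\beta)$ and
\begin{equation*}
\Hilb(\QQ[\xx_N]/L_{\beta,1};q)=\Gamma_{\beta,1}(q)=\prod_{j=0}^{N-1}[\beta(j)-j]_q.
\end{equation*}
\end{lemma}

\begin{proof}
We first prove the second equality. Prefix each permutation with $\pi_0=0$. Suppose
that exactly $c$ of the letters $0\leq j<N$ have $\beta(j)=N$. The members of
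$\Pi_{\beta,1}$ arise from those for the function $\min(\beta,N-1)$ on
$\{0,\dots,N-1\}$ by inserting $N$ directly after one of these $c$ letters. The $c$
choices raise $\inv_\beta$ by $0,1,\dots,c-1$. The product also gains a factor
$[c]_q$, so the equality follows by induction on $N$.

Next we show that $L_{\beta,1}\subseteq\TT(Z_\beta)$. The monomial
$x_1\cdots x_{\beta(0)}$ vanishes on $Z_\beta$. For the other generators, take a new
variable $\hbar$ and expand
\begin{equation}
\label{rational-function}
u^d\,\phi_j(u)\cdot\frac{u-N\hbar}{u}\cdot\prod_{l=1}^j\frac{u-x_l}{u-x_l-\hbar}
\end{equation}
in decreasing powers of $u$. The coefficient of $u^{-1}$ is a homogeneous polynomial
in $\xx_N$ and $\hbar$, congruent to $\hbar F_j(u^d)$ modulo $\hbar^2$. For
$w\in Z_\beta$, the distinct numbers $0,w_1+1,\dots,w_j+1$ all belong to
$\{w_1,\dots,w_{\beta(j)},N\}$. Hence \eqref{rational-function} is a polynomial in
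$u$ when $\hbar=1$ and $\xx_N=w$, and the coefficient vanishes there. This gives
$F_j(u^d)\in\TT(Z_\beta)$.

If $\beta(j)=j$ for some $j<N$, then $L_{\beta,1}$ contains $F_j(1)=j-N\neq0$ and we
are done. Otherwise let $L^\circ\subseteq L_{\beta,1}$ be generated by
$F_0(1),\dots,F_{N-1}(1)$. Put $x_0=0$, $m_0=-N$, and $m_1=\cdots=m_N=1$. For
$0\leq i\leq j\leq N$ define
\begin{equation*}
f_{i,j}:=\sum_{l=0}^im_l\prod_{s=i+1}^j(x_l-x_s),
\end{equation*}
and let $f_{-1,j}:=0$. Then $f_{i,\beta(i)}=F_i(1)$, and
$f_{i,j}=f_{i-1,j-1}+(x_i-x_j)f_{i,j-1}$ for $j>i$. By induction on $j$, we have
$f_{i,j}\in L^\circ$ whenever $i<N$ and $j\geq\beta(i)$. Now
\begin{equation*}
f_{i,N}=\sum_{l=0}^Nm_l\prod_{s>i}(x_l-x_s)
\end{equation*}
is congruent to the power sum $p_{N-i}(\xx_N)$ modulo $p_1,\dots,p_{N-i-1}$. Thus
$L^\circ\supseteq I_N$, so the $N$ generators of $L^\circ$ form a regular sequence.
The quotient by $L^\circ$ therefore has Hilbert series $\prod_j[\beta(j)-j]_q$ and
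dimension $|Z_\beta|$. This forces $L^\circ=L_{\beta,1}=\TT(Z_\beta)$.
\end{proof}

For $r\geq2$ the quotient need not be a complete intersection. For example, if
$(\beta(0),\dots,\beta(4))=(2,3,4,4,4)$, then $\Pi_{\beta,2}=\{1234,1243,2134\}$ and
the quotient has Hilbert series $1+2q$. We handle these rings by imitating the
removal of the first letter of a permutation.

\begin{lemma}
\label{layer-bound}
For $1\leq r\leq N$ we have
$\Hilb(\QQ[\xx_N]/L_{\beta,r};q)\leq\Gamma_{\beta,r}(q)$.
\end{lemma}

\begin{proof}
We induct on $r$, starting from Lemma~\ref{first-layer}. Let $r\geq2$ and write
$s=\beta(0)$, $L=L_{\beta,r}$, and $A=\QQ[\xx_N]/L$. If $s<r$ then $e_0=1\in L$, so
assume $s\geq r$.

For $1\leq i\leq s$, delete the letter $i$, renumber the others, and lower each
value of $\beta$ by one. This produces a Hessenberg function $\beta^{(i)}$ on
$\{0,\dots,N-1\}$. Sorting permutations by their first letter gives
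\begin{equation}
\label{gamma-recursion}
\Gamma_{\beta,r}(q)=\sum_{i=1}^sq^{i-1}\,\Gamma_{\beta^{(i)},r-1}(q).
\end{equation}
Since $x_1\cdots x_s\in L$, the ring $A$ has a filtration with quotients
\begin{equation*}
C_i:=x_1\cdots x_{i-1}A\,/\,x_1\cdots x_iA\qquad(1\leq i\leq s).
\end{equation*}
The module $C_i$ is cyclic with generator in degree $i-1$, and is annihilated by $L$
and by $x_i$. By \eqref{gamma-recursion}, it is enough to show that $C_i$ is also
annihilated by $L_{\beta^{(i)},r-1}$, written in the variables $x_l$ with $l\neq i$.
Denote the analogs of the $F_j$ for this ideal by $\widehat F_j$, indexed by the
original letters $j\neq i$.

The elementary generators of $L_{\beta^{(i)},r-1}$ are those of $L$ with $x_i$ set to
zero. Likewise, $F_j(u^d)|_{x_i=0}$ equals $\widehat F_j(u^d)$ if $j>i$, and equals
$\widehat F_j(u^{d+1})$ if $j<i$. (In the second case $u-x_i$ is a factor of
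$\phi_j$, as $i\leq s\leq\beta(j)$.) This leaves $\widehat F_j(1)$ for $j<i$, which
is the value at $x_i=0$ of
\begin{equation*}
D_j:=\sum_{l=1}^j\frac{\phi_j(x_l)-\phi_j(0)}{x_l}-(N-1)\,\phi_j'(0).
\end{equation*}
Let $\psi(u):=\prod_{l=1}^j(u-x_l)$ and $g(u):=(\psi(u)-\psi(0))/u$. We have
$\psi(0)=-x_l\,g(x_l)$ for $l\leq j$, and $g(0)=\psi'(0)=\sum_{l\leq j}g(x_l)$.
Consequently
\begin{align*}
\psi(0)D_j&=-\sum_{l=1}^jg(x_l)\phi_j(x_l)+\psi'(0)\phi_j(0)-(N-1)\,\psi(0)\phi_j'(0)\\
&=-F_j(g)-(N-1)\,(\psi\phi_j)'(0).
\end{align*}
The polynomial $\psi\phi_j$ is divisible by $\prod_{l\leq s}(u-x_l)$, whose
coefficients of $u^0$ and $u^1$ lie in $L$ because $r\geq2$. Hence
$x_1\cdots x_jD_j\in L$. As $j<i$, the polynomial $D_j$ annihilates $C_i$, and
therefore so does $\widehat F_j(1)$.
\end{proof}

\section{Frobenius series}
\label{Frobenius}

The proof of \eqref{main-formula} has three steps.
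\begin{enumerate}
\item Realize $DR_{n,k,r}$ as the $S_k$-invariants in a quotient of $DR_N$.
\item Bound the Hilbert series of each space of Young subgroup invariants from above,
using the rings of Section~\ref{Hilbert}.
\item Prove a matching lower bound on its dimension.
\end{enumerate}
Write $\SSS:=\QQ[\xx_N,\yy_N]$, and let $S_k$ permute the last $k$ pairs of
variables. Let $J\subseteq\SSS$ be the ideal generated by \eqref{e-generators}, and
set $Q:=\SSS/(DI_N+J)$. The first step rests on the classical presentation of
multisymmetric polynomials (see \cite{V}), whose short proof we include.

\begin{lemma}
\label{invariant-model}
The inclusion $\QQ[\xx_n,\yy_n]\subseteq\SSS$ induces an isomorphism
$DR_{n,k,r}\cong Q^{S_k}$. Moreover,
$DR_{n,k,r}/\langle y_1,\dots,y_n\rangle=R_{n,k,r}$.
\end{lemma}

\begin{proof}
Let $A_k$ be the ring of $S_k$-invariants in the last $k$ pairs of variables. Write
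$[f]$ for the generator of the symmetric algebra $\Sym(\nn)$ given by $f\in\nn$.
Define an algebra map $\theta:\Sym(\nn)\to A_k$ by
$[f]\mapsto\sum_{i>n}f(x_i,y_i)$. If $f_1,\dots,f_j$ are monomials and $j\leq k$,
then $\theta([f_1]\cdots[f_j])$ is a positive multiple of the corresponding orbit
sum, plus monomials involving fewer than $j$ indices. So $\theta$ maps
$\Sym^{\leq k}(\nn)$ bijectively onto $A_k$.

Expand $e_{k+1}$ in power sums and replace each $p_j$ by $[f^j]$. The result
$\eta(f)$ lies in $\ker\theta$, and is congruent to $[f]^{k+1}/(k+1)!$ modulo
$\Sym^{\leq k}(\nn)$. Since the powers $[f]^{k+1}$ span $\Sym^{k+1}(\nn)$, the
$\eta(f)$ generate $\ker\theta$. The ideal $DI_N$ is generated by the
$S_k$-invariant elements $p_1\{f\}+\theta([f])$, so
\begin{equation*}
DR_N^{S_k}=\big(\QQ[\xx_n,\yy_n]\otimes\Sym(\nn)\big)\big/
\big\langle\eta(f),\ p_1\{f\}+[f]\,:\,f\in\nn\big\rangle.
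\end{equation*}
Eliminating the symbols $[f]$ turns $\eta(f)$ into $(-1)^{k+1}h_{k+1}\{f\}$. This
proves the isomorphism for $r=0$. The general case follows because the generators of
$J$ are $S_k$-invariant.

The same argument in one set of variables shows that $\QQ[\xx_n]\to R_N^{S_k}$ is
onto, with kernel generated by the $h_{k+1}\{f\}$ for $f\in x\QQ[x]$. In that setting
the symmetric algebra is the ring of symmetric functions, and
$\ker\theta=\langle e_{k+1},e_{k+2},\dots\rangle$. So the kernel of
$\QQ[\xx_n]\to R_N^{S_k}$ is also generated by the $h_d(\xx_n)$ with $d>k$. The
relations $\sum_j(-1)^je_jh_{d-j}=0$ make those with $d>k+n$ redundant. This proves
the second claim.
\end{proof}

For the second step, give the cars arbitrary labels
$\lambda_1,\dots,\lambda_N\in\ZZ_{\geq0}$. Let $G\subseteq S_N$ be the group
preserving these labels, and fix $\epsilon>0$ with $\epsilon\lambda_i<1$ for all $i$.
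Choose a set $\AAA$ of representatives for the $G$-orbits on $\ZZ_{\geq0}^N$. For
$\ba\in\AAA$ with stabilizer $G_\ba$, and $g\in\QQ[\xx_N]^{G_\ba}$, put
\begin{equation*}
[\ba,g]:=\sum_{\sigma\in G/G_\ba}\sigma(\yy^\ba g).
\end{equation*}
These polynomials span $\SSS^G$. A labeled Dyck path has {\em type} $\ba$ if its
rows are a rearrangement of the pairs $(a_i,\lambda_i)$. Every path with label
multiset $\{\lambda_1,\dots,\lambda_N\}$ has a unique type $\ba\in\AAA$, and its area
is $\sum_ia_i$.

Given $\ba$, define
\begin{equation*}
\rho_i:=a_i-\epsilon\lambda_i,\qquad\nu(\ba):=\rho_1^2+\cdots+\rho_N^2.
\end{equation*}
Whenever we apply Section~\ref{Hilbert} to $\ba$, we number the cars, and the
variables with them, so that $\rho_1\leq\cdots\leq\rho_N$. We then obtain a Hessenberg
function $\beta=\beta_\ba$ from
\begin{equation*}
\beta(0):=\#\{l\,:\,a_l=0\},\qquad
\beta(j):=\#\{l\,:\,\rho_l<\rho_j+1\}\quad(j\geq1).
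\end{equation*}
Let $\beta^+$ agree with $\beta$ except that
$\beta^+(0):=\#\{l\,:\,a_l=0,\ \lambda_l>0\}$. Each set counted here is an initial
segment of the cars.

\begin{lemma}
\label{dictionary}
The ideals $L_{\beta,1}$ and $L_{\beta^+,r}$ (for $r\geq1$) are $G_\ba$-stable. We
have
\begin{equation*}
\Hilb\big((\QQ[\xx_N]/L_{\beta,1})^{G_\ba};q\big)
=\sum_{P\text{ of type }\ba}q^{\dinv(P)}.
\end{equation*}
The Hilbert series of $(\QQ[\xx_N]/L_{\beta^+,r})^{G_\ba}$ is at most the same sum
restricted to $r$-tail positive paths.
\end{lemma}

\begin{proof}
The group $G_\ba$ permutes the cars within blocks of constant $\rho$. Let
$\kappa(q)$ be the product of the $q$-factorials of the block sizes. The function
$\beta$ is constant on blocks, and every nonzero value of $\beta$ or $\beta^+$ is the
end of a block. If $j'$ is the end of the block containing $j$, then the
$F_{j'}(u^d)$ are invariant and
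\begin{equation*}
F_j(g)=F_{j'}\Big(g\cdot\prod_{j<l\leq j'}(u-x_l)\Big).
\end{equation*}
So both ideals are generated by invariants. Since $\QQ[\xx_N]$ is free over
$\QQ[\xx_N]^{G_\ba}$ with graded rank $\kappa(q)$, passing to invariants divides the
Hilbert series of either quotient by $\kappa(q)$.

The inequality $\rho_l<\rho_j+1$ holds exactly when the row $(a_l,\lambda_l)$ may
follow the row $(a_j,\lambda_j)$. Therefore the $G_\ba$-orbits on $\Pi_{\beta,1}$ are
the paths of type $\ba$, and the orbits on $\Pi_{\beta^+,r}$ are those which are
$r$-tail positive. A car $l$ and a car $j$ in a later row contribute to $\dinv$
exactly when $\rho_j<\rho_l<\rho_j+1$. The statistic $\inv_\beta$ counts these pairs
and the inversions within blocks. Thus the orbit of $P$ contributes
$q^{\dinv(P)}\kappa(q)$ to $\Gamma_{\beta,1}$ or $\Gamma_{\beta^+,r}$. Now apply
Lemmas~\ref{first-layer} and~\ref{layer-bound}.
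\end{proof}

We link these rings to $DR_N$ by the deformation of \cite{FL}. Let $\QQ^N$ have basis
$v_0,\dots,v_{N-1}$, put $v_j=0$ for $j<0$, and define operators $Xv_j=jv_j$ and
$Yv_j=v_{j-1}$. Write $v_\bc:=v_{c_1}\otimes\cdots\otimes v_{c_N}$, and let $X_i,Y_i$
act in the $i$th factor. Let $M$ be the span of the $v_\bc$ for parking functions
$\bc$. The group $S_N$ acts on $M$ by permuting factors and multiplying by the sign.
With $\omega:=\sum_{w\in W}\sgn(w)v_w$, we have an $S_N$-equivariant linear map
\begin{equation}
\label{phi-definition}
\Phi:\SSS\to M,\qquad
\Phi(\yy^\ba g(\xx_N)):=Y^\ba g(X)\,\omega=\sum_{w\in W}\sgn(w)\,g(w)\,v_{w-\ba}.
\end{equation}
Since $\omega$ spans a top exterior power, $\sum_iY_i^bX_i^a$ multiplies it by the
trace of $Y^bX^a$, which is zero if $b>0$. Apply any monomial $Y^\ba X^\bb$ to this
relation, and move the $Y_i$ to the left using $XY=Y(X-1)$. For $a+b>0$ we get an
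element of $\ker\Phi$ with top component $\yy^\ba\xx^\bb p_{a,b}$. Hence
\begin{equation}
\label{di-contained}
DI_N\subseteq\tau(\ker\Phi).
\end{equation}

For each $\ba\in\AAA$, choose any set $\BBB_\ba$ of homogeneous $G_\ba$-invariants
descending to a basis of $(\QQ[\xx_N]/L_{\beta_\ba,1})^{G_\ba}$. Let
$\BBB:=\{[\ba,g]\,:\,\ba\in\AAA,\ g\in\BBB_\ba\}$.

\begin{lemma}
\label{straightening}
We have $\Phi(\SSS^G)=M^G$, and $\BBB$ descends to a basis of $DR_N^G$. If
$g\in L_{\beta_\ba,1}$ is $G_\ba$-invariant, then $[\ba,g]$ is congruent modulo
$DI_N$ to a linear combination of elements $[\bb,g']$ with $\nu(\bb)<\nu(\ba)$.
\end{lemma}

\begin{proof}
Call a parking function $\bc$ {\em strict} if the numbers $c_i+\epsilon\lambda_i$ are
distinct. Because of the sign twist, vectors in $M^G$ are supported on strict parking
functions. For such $\bc$, let $w(\bc)\in W$ be in the same relative order as these
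numbers. Then $w(\bc)\geq\bc$. By the rearrangement inequality, $w(\bc)$ is the
unique $w\in W$ which minimizes
\begin{equation*}
\nu(w-\bc)=\sum_i(w_i-c_i-\epsilon\lambda_i)^2.
\end{equation*}
If $\bc=w-\ba$, then $c_i+\epsilon\lambda_i=w_i-\rho_i$. It follows that $w-\ba$ is a
strict parking function $\bc$ with $w(\bc)=w$ if and only if $w\in Z_{\beta_\ba}$.

For $v\in M^G$ and $\ba\in\AAA$, let $v^\ba$ be the function on $Z_{\beta_\ba}$ whose
value at $w$ is $\sgn(w)$ times the coefficient of $v_{w-\ba}$ in $v$. By the previous
paragraph, $v\mapsto(v^\ba)_{\ba\in\AAA}$ identifies $M^G$ with the direct sum of the
spaces of $G_\ba$-invariant functions on the $Z_{\beta_\ba}$. The minimizing property
and \eqref{phi-definition} give
\begin{equation}
\label{triangular}
(\Phi[\ba,g])^\bb=\begin{cases}
g|_{Z_{\beta_\ba}}&\text{if }\bb=\ba,\\
0&\text{if }\bb\neq\ba\text{ and }\nu(\bb)\geq\nu(\ba).
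\end{cases}
\end{equation}
By Lemma~\ref{first-layer} and this triangularity, $\Phi$ carries $\BBB$ to a basis
of $M^G$. In particular, $\Phi(\SSS^G)=M^G$.

By Lemma~\ref{dictionary} and \eqref{shuffle} (with all labels raised by one), the
bidegrees of the elements of $\BBB$ have generating function $\Hilb(DR_N^G;q,t)$. So
the surjection $DR_N^G\to(\SSS/\tau(\ker\Phi))^G$ given by \eqref{di-contained} is
between spaces of equal dimension, and
\begin{equation}
\label{di-equal}
DI_N^G=\tau(\ker\Phi)^G.
\end{equation}
Let the subscript $\leq d$ denote a bound on $x$-degree. We now know that
$\dim\Phi(\SSS^G_{\leq d})=|\BBB_{\leq d}|$. Hence $\Phi(\BBB_{\leq d})$ is a basis of
$\Phi(\SSS^G_{\leq d})$ for every $d$, and $\BBB$ descends to a basis of $DR_N^G$.

For the last claim we may take $g$ nonzero and homogeneous of degree $d$. By
Lemma~\ref{first-layer}, we have $g=\tau(\tilde g)$ for some $G_\ba$-invariant
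$\tilde g$ vanishing on $Z_{\beta_\ba}$. Write $\Phi[\ba,\tilde g]=\Phi(B)$ with $B$
in the span of $\BBB$. By \eqref{triangular}, only elements $[\bb,g']$ with
$\nu(\bb)<\nu(\ba)$ occur in $B$. By the previous paragraph, they have $x$-degree at
most $d$. The component of $[\ba,\tilde g]-B$ in $x$-degree $d$ therefore lies in
$DI_N$, by \eqref{di-equal}. This is the required congruence.
\end{proof}

From now until the end of this section, assume that $\lambda_i>0$ for $i\leq n$ and
$\lambda_i=0$ for $i>n$. Let $\PPP^\lambda\subseteq\PPP_{n,k,r}$ consist of the paths
with this multiset of labels. The next lemma completes the second step.

\begin{lemma}
\label{upper-bound}
Let $r\geq1$. For each $\ba\in\AAA$, let $g$ run over homogeneous invariants
descending to a basis of $(\QQ[\xx_N]/L_{\beta^+_\ba,r})^{G_\ba}$. Then the elements
$[\ba,g]$ span $Q^G$. Consequently
\begin{equation*}
\Hilb(Q^G;q,t)\leq\sum_{P\in\PPP^\lambda}q^{\dinv(P)}t^{\area(P)}.
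\end{equation*}
\end{lemma}

\begin{proof}
Fix $\ba$. Let $U$ be the set of positively labeled cars $i$ with $a_i>0$. The
remaining positively labeled cars are the $\beta^+(0)=n-|U|$ cars which appear in the
elementary generators of $L_{\beta^+,r}$. If $K$ is the ideal generated by these
elementary generators, then $\yy^\ba K\subseteq J$ by \eqref{e-generators}. Every
invariant in $L_{\beta^+,r}$ is a sum $g_1+g_2$ of invariants $g_1\in K$ and
$g_2\in L_{\beta,1}$. In $Q$ we have $[\ba,g_1]=0$, and Lemma~\ref{straightening}
rewrites $[\ba,g_2]$ using smaller values of $\nu$. Only finitely many vectors lie
below any given value of $\nu$, so the spanning claim follows by induction. The
inequality then follows from Lemma~\ref{dictionary}.
\end{proof}

The third step uses the generating function argument of \cite[Lem.~3.2]{RW}.

\begin{lemma}
\label{lower-bound}
For $r\geq1$ we have $\dim Q^G\geq|\PPP^\lambda|$.
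\end{lemma}

\begin{proof}
Let $\CCC$ be the set of parking functions $\bc$ such that $c_i\geq r$ for all $i>n$
and the increasing rearrangement of $\bc$ begins $0,1,\dots,r-1$. Let $\Phi_r$ be
$\Phi$ followed by the coordinate projection onto the span of the $v_\bc$ with
$\bc\in\CCC$. This map is $G$-equivariant. Placing the label $\lambda_i$ in column
$c_i$ identifies the $G$-orbits of strict members of $\CCC$ with $\PPP^\lambda$. So
Lemma~\ref{straightening} gives $\dim\Phi_r(\SSS^G)=|\PPP^\lambda|$. In view of
\eqref{di-contained}, it remains to prove that $J\subseteq\tau(\ker\Phi_r)$.

The ideal $J$ is spanned by the products $\yy^\bb g\cdot e_d(x_j:j\in[n]-U)$, where
$g$ is a monomial in $\xx_N$, $b_i>0$ for $i\in U$, and $d>n-|U|-r$. Suppose that
$w\in W$ and $\bc=w-\bb\in\CCC$. Any $r$ entries of $\bc$ have sum at least
$0+1+\cdots+(r-1)$. So each of the $r$ cars with $w_i<r$ has $b_i=0$ and $c_i<r$, and
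hence belongs to $[n]-U$. It follows that
\begin{equation*}
\prod_{j\in[n]-U}(1+x_ju)\Big/\prod_{j=0}^{r-1}(1+ju)
\end{equation*}
becomes a polynomial in $u$ of degree at most $n-|U|-r$ at $\xx_N=w$. Its coefficient
$\tilde e$ of $u^d$ thus vanishes at every such $w$. By \eqref{phi-definition},
$\yy^\bb g\tilde e$ lies in $\ker\Phi_r$. The given product, if nonzero, is the top
component of this element.
\end{proof}

\begin{theorem}
\label{main-theorem}
For all $n\geq1$, $k\geq0$, and $0\leq r\leq n$ we have
\begin{equation*}
\grFrob(DR_{n,k,r};q,t)=\sum_{P\in\PPP_{n,k,r}}q^{\dinv(P)}t^{\area(P)}\zz^P.
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma~\ref{invariant-model}, the coefficient of
$z_{\lambda_1}\cdots z_{\lambda_n}$ on the left is $\Hilb(Q^G;q,t)$. If $r=0$, then
$Q=DR_N$ and \eqref{shuffle} applies. If $r\geq1$, then Lemma~\ref{lower-bound}
forces equality in Lemma~\ref{upper-bound}.
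\end{proof}

For example, the ring $DR_{2,1,1}$ has Frobenius image
\begin{equation*}
(1+q+t)\,s_{(2)}+(q+t+q^2+qt+t^2)\,s_{(1,1)}.
\end{equation*}
At $t=0$ this is $(1+q)(s_{(2)}+q\,s_{(1,1)})$, the Frobenius image of $R_{2,1,1}$.

\section{Delta operators}
\label{Delta}

\subsection{A quotient ring for $\Delta_{h_k}\nabla e_n$}
Theorem~\ref{main-theorem} has a closed form at $r=1$, which in turn determines the
dimension for every $r\geq1$.

\begin{corollary}
\label{delta-corollary}
We have $\grFrob(DR_{n,k,1};q,t)=\Delta_{h_k}\nabla e_n$. For $1\leq r\leq n$ and
$m:=n-r+1$,
\begin{equation*}
\dim DR_{n,k,r}=\frac{n!}{m!}\binom{n+k-r}{k}(m+k+1)^{m-1}.
\end{equation*}
\end{corollary}

\begin{proof}
The first claim follows from \eqref{generalized-shuffle}. Removing the lowest $r-1$
rows identifies $\PPP_{n,k,r}$ with $\ZZ_{>0}^{r-1}\times\PPP_{m,k,1}$. So at $q=t=1$
the Frobenius image of $DR_{n,k,r}$ is $e_1^{r-1}\cdot\Delta_{h_ke_m}e_m$. By
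\cite[Thm.~5.1]{HRW}, if $g$ is homogeneous of degree $d$, then the coefficient of
$z_1\cdots z_m$ in $\Delta_ge_m|_{q=t=1}$ is $g(1^m)(d+1)^{m-1}$. Take $g=h_ke_m$.
\end{proof}

\subsection{Harmonics}
The spanning set of Lemma~\ref{upper-bound} lets us view $DR_{n,k,1}$ inside $DR_N$.

\begin{lemma}
\label{colon}
A polynomial $F\in\QQ[\xx_n,\yy_n]$ lies in $DI_{n,k,1}$ if and only if
$x_{n+1}\cdots x_NF\in DI_N$.
\end{lemma}

\begin{proof}
Both ideals are symmetric in $\xx$ and $\yy$, so we may use $y_{n+1}\cdots y_N$
instead. Since $\PPP_{N,0,1}=\PPP_{N,0,0}$, Theorem~\ref{main-theorem} shows that
$\MMM_N\subseteq DI_N$. Hence multiplication by $y_{n+1}\cdots y_N$ is a well defined
map $DR_{n,k,1}\to DR_N^{S_k}$. We must show that it is injective.

Consider the labelings $\lambda=(1,\dots,n,0^k)$ and
$\lambda'=(1,\dots,n,(n+1)^k)$, with $\epsilon<1/(n+1)$. Both have $G=S_k$. Let $\ba'$
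be obtained from $\ba$ by adding one to its last $k$ entries. In passing from
$(\ba,\lambda)$ to $(\ba',\lambda')$, the integers $\rho_i$ with $i>n$ increase by
$1-\epsilon(n+1)$. The other $\rho_i$ do not move, and have fractional part at least
$1-\epsilon n$. So the order of the cars and the values $\beta(j)$ for $j\geq1$ are
unchanged, and $\beta_{\ba'}=\beta^+_\ba$. Our map sends $[\ba,g]$ to $[\ba',g]$. It
therefore takes the spanning set of Lemma~\ref{upper-bound} for $\lambda$ to part of a
basis from Lemma~\ref{straightening} for $\lambda'$.
\end{proof}

Let $\langle F,H\rangle$ be the constant term of $F(\partial)H$, where $F(\partial)$
is obtained by replacing each variable with its partial derivative. This is an
$S_n$-invariant inner product. Define
\begin{equation*}
\delta_{n,k}:=\det\big(1,\ x_i^{k+1},\ x_i^{k+2},\ \dots,\ x_i^{k+n-1}\big)_{1\leq i\leq n},
\qquad E_p:=\sum_{i=1}^ny_i\,\partial_{x_i}^p\quad(p\geq1).
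\end{equation*}
Let $V_{n,k}$ be the smallest vector space which contains $\delta_{n,k}$ and is closed
under the $\partial_{x_i}$ and the $E_p$. Haiman's Operator Theorem
\cite[Thm.~4.2]{Haiman} states that $V_{n,0}=DI_n^\perp$.

\begin{theorem}
\label{operator-theorem}
We have $V_{n,k}=DI_{n,k,1}^\perp$. In particular,
$\grFrob(V_{n,k};q,t)=\Delta_{h_k}\nabla e_n$.
\end{theorem}

\begin{proof}
For a polynomial $\varphi(x)=\sum_{p\geq1}c_px^p$, let $F_\varphi$ be the result of
substituting $\varphi(x_i)$ for each $y_i$ in $F$. As in \cite[Sec.~4]{Haiman}, we
have $\langle F,\exp(\sum_pc_pE_p)g\rangle=\langle F_\varphi,g\rangle$ for
$g\in\QQ[\xx_n]$. The operators defining $V_{n,k}$ commute, so
\begin{equation}
\label{perp-criterion}
F\perp V_{n,k}\quad\Longleftrightarrow\quad
F_\varphi(\partial)\,\delta_{n,k}=0\text{ for all }\varphi.
\end{equation}

Given $g\in\QQ[\xx_n]$, put $H:=(x_{n+1}\cdots x_Ng)(\partial)\,\delta_{N,0}$. We claim
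that $H=0$ if and only if $g(\partial)\delta_{n,k}=0$. Let $D$ be the Vandermonde
determinant in $x_{n+1},\dots,x_N$. By Laplace expansion, setting these variables to
zero in $D(\partial)H$ gives $g(\partial)\delta_{n,k}$ up to a nonzero scalar. This
proves one direction. Conversely, if $g(\partial)\delta_{n,k}=0$, then $H$ is
orthogonal to $D\cdot\QQ[\xx_n]+I_N$. This space contains every $S_k$-alternating
polynomial, because $\QQ[\xx_n]$ surjects onto $R_N^{S_k}$. In particular it contains
$H$, so $H=0$.

By the claim and \eqref{perp-criterion}, we have $F\perp V_{n,k}$ if and only if
$x_{n+1}\cdots x_NF\perp V_{N,0}$. By Haiman's theorem and Lemma~\ref{colon}, this is
equivalent to $F\in DI_{n,k,1}$.
\end{proof}

\subsection{Power sums}
We now compare our ring with the one proposed in \cite[Conj.~5.2]{RW}.

\begin{theorem}
\label{counterexample}
The equality $\grFrob(DR'_{n,k};q,t)=\Delta_{h_k}\nabla e_n$ holds if $k=0$ or
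$n\leq2$. It fails if $n\geq3$ and $k\geq2$.
\end{theorem}

\begin{proof}
If $k=0$ or $n\leq2$, then $h_{k+1}\{f\}\equiv p_1\{f^{k+1}\}$ modulo
$\langle\MMM_n\rangle$. The powers $f^{k+1}$ span $\nn^{k+1}$, so
$DR'_{n,k}=DR_{n,k,1}$ and Corollary~\ref{delta-corollary} applies.

Let $n\geq3$ and $k\geq2$, and put $A:=(\QQ[\xx_n,\yy_n]/\langle\MMM_n\rangle)^{S_n}$.
The $S_n$-invariants of $DR_{n,k,1}$ and $DR'_{n,k}$ are $A/K$ and $A/K'$, where $K$
is generated by the $h_{k+1}\{f\}$ and $K'$ by the $p_{a,b}$ with $a+b>k$. The group
$GL_2$ acts on the pairs $(x_i,y_i)$ and preserves both ideals. The bigraded Hilbert
series of $A/K$ and $A/K'$ are their $GL_2$-characters. By
Corollary~\ref{delta-corollary}, it suffices to show that the irreducible of highest
weight $(k,2)$ occurs in $K$ but not in $K'$.

In total degree $k+2$, the ideal $K'$ is a quotient of
$\Sym^{k+2}\QQ^2\oplus(\QQ^2\otimes\Sym^{k+1}\QQ^2)$. Only the highest weights
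$(k+2,0)$ and $(k+1,1)$ occur here.

For $f_1,f_2,f_3\in\nn$, let $H(f_1,f_2,f_3)\in K$ be the coefficient of $c_1c_2c_3$
in $h_{k+1}\{x+c_1f_1+c_2f_2+c_3f_3\}$. By the chain rule,
\begin{align*}
\Xi&:=H(x^2,y,y)-2H(xy,x,y)+H(y^2,x,x)\\
&\phantom{:}=\sum_{i,j,l}(x_iy_j-x_jy_i)(x_iy_l-x_ly_i)\,
\partial_{x_i}\partial_{x_j}\partial_{x_l}h_{k+1}(\xx_n).
\end{align*}
This element has bidegree $(k,2)$ and is annihilated by $\sum_ix_i\partial_{y_i}$.
Setting $x_i=y_i=0$ for $i\geq3$ kills $\MMM_n$, and sends $\Xi$ to
\begin{equation*}
(x_1y_2-x_2y_1)^2\,
(\partial_{x_1}\partial_{x_2}^2+\partial_{x_1}^2\partial_{x_2})\,h_{k+1}(x_1,x_2),
\end{equation*}
which is nonzero as $k\geq2$. So $\Xi$ is a nonzero highest weight vector in $K$ of
weight $(k,2)$.
\end{proof}

The discrepancy cannot be seen in one set of variables. Modulo
$e_n,\dots,e_{n-r+1}$, the ring $\QQ[\xx_n]^{S_n}$ becomes the ring of symmetric
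polynomials in $d=n-r$ variables. There $p_{k+1},\dots,p_{k+d}$ generate an ideal
containing all higher power sums, by Newton's identities. They have no nonzero common
complex zero, by a Vandermonde argument. The quotient by them thus has Hilbert series
$\prod_{j=1}^d[k+j]_q/[j]_q$, as does the quotient by $h_{k+1},h_{k+2},\dots$. Since
$\QQ[\xx_n]\cong R_n\otimes\QQ[\xx_n]^{S_n}$, replacing each $h_j$ by $p_j$ in the
definition of $R_{n,k,r}$ gives an isomorphic graded $S_n$-module. This confirms
\cite[Conj.~5.1]{RW}.

\section{Open problems}
\label{Open}

\subsection{The remaining power sum case}
Theorem~\ref{counterexample} does not cover $k=1$ with $n\geq3$. The element $\Xi$
vanishes there, and we have not determined the character of $DR'_{n,1}$.

\begin{question}
Is $\grFrob(DR'_{n,1};q,t)=\Delta_{h_1}\nabla e_n$ for all $n$?
\end{question}

\subsection{A symmetric lift}
For $r\geq2$ the relations \eqref{e-generators} treat $\xx_n$ and $\yy_n$ differently.
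For instance, $DR_{n,k,n}=R_n$. In particular, our rings do not realize the
$q,t$-symmetric expression which appears, at $t=0$, in \cite[Sec.~5.2]{RW}. A
symmetric alternative is to replace \eqref{e-generators} by the ideal
\begin{equation*}
\bigcap_{T\subseteq[n],\ |T|=r}
\Big\langle\sum_{i\in T}x_i^ay_i^b\,:\,a+b>0\Big\rangle.
\end{equation*}
The resulting ring is $DR_{n,k,r}$ for $r\leq1$ and is $DR_n$ for $r=n$. In those
cases the following question has a positive answer. We have not resolved it for
$1<r<n$.

\begin{question}
Is the Frobenius image of this ring at $q=1$ equal to $\sum_Pt^{\area(P)}\zz^P$, where
$P$ runs over the paths in $\PPP_{n,k,0}$ with no zero label in columns
$0,\dots,r-1$?
\end{question}

\end{document}
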